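\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Geom}{\mathbf{Geom}}
\newcommand{\Flat}{\mathbf{Flat}}

\begin{document}

\title{On the relative Diaconescu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the relative Diaconescu theorem of Bartoli and
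Caramello, which describes the morphisms over a base topos into the topos of
sheaves on an arbitrary relative site. The proof uses only basic sheaf theory
and Diaconescu's theorem over sets. Its main step shows that a comparison arrow
is invertible by taking its product with objects that cover the terminal
object.
\end{abstract}

\tableofcontents

\section{Introduction}

A structure that varies over a space, or that carries an action, is often best
treated as a single structure defined over a suitable base topos; difference
algebra is a recent example \cite{tomasic}. To work in this way one needs to
describe geometric morphisms over the base in terms of generators. Diaconescu
\cite{diaconescu} did so for toposes presented by internal categories, and
Giraud \cite{giraud} for those presented by stacks with finite limits. Caramello
and Zanfa \cite{CZ} introduced relative sites, which are arbitrary fibrations
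with a topology compatible with that of the base, and Caramello
\cite[Theorem 3.3]{fibred} treated the relative sites with finite limits. The
general case is the main theorem of Bartoli and Caramello
\cite[Theorem 3.15]{BC}: morphisms over the base into the topos of sheaves on a
relative site correspond to functors that are at once morphisms of fibrations
and morphisms of sites.

The difficulty is to show that the geometric morphism induced by such a functor
commutes with the structure morphisms to the base. We know of three papers that
prove this. In \cite[Proposition 3.12]{BC} it is obtained from a cofinality
criterion for colimits of sheaves \cite[Proposition 2.21]{denseness}, or
alternatively by enlarging the base site and presenting the slice toposes by
sites. The equivalence is then built from dense morphisms of sites and from the
theory of $\eta$-extensions, which extends functors between sites to canonical
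stacks. Wrigley \cite[\S2.3]{wrigley} proves the commutativity, with a change of
base, by replacing morphisms of sites with comorphisms between auxiliary comma
sites, using \cite[Theorem 3.16]{denseness}. Finally, Bartoli and Caramello give
a more conceptual proof in \cite[\S4]{local}. They show that the
$\eta$-extension preserves every cartesian arrow of the canonical stack, by
localizing such an arrow first through pullbacks and then through colimit
presentations.

The proof given here needs no cofinality criterion, no $\eta$-extension and no
change of site. Section~\ref{sec:prelim} fixes the definitions. In
Section~\ref{sec:main} we write a functor $A$ into the canonical relative site
of $f:\cF\to\cE$ as a pair $(B,s)$, where $B$ is a functor into $\cF$ and $s$ is
a natural transformation, and we proceed in three steps:
\begin{itemize}
\item The functor $A$ is a morphism of sites exactly when $B$ is, that is, when
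$B$ comes from a geometric morphism $g$.
\item By the Yoneda lemma, $s$ amounts to a transformation
$\theta:g^*C_p^*\Rightarrow f^*$, where $C_p$ is the structure morphism of the
relative sheaf topos.
\item If $A$ preserves cartesian arrows, then $1_{Bd}\times\theta_X$ is a
colimit of isomorphisms, for all objects $d$ of the site and $X$ of $\cE$. The
objects $Bd$ cover $1$, so $\theta$ is invertible.
\end{itemize}

Together these give the theorem in its full generality
(Theorem~\ref{thm:main}). The first two statements are known, and we prove each
directly. The simplification lies in the third. Its closest predecessor is
\cite[\S4]{local}, which also passes from generators to general objects by
colimits. The new point, as far as we know, is that it is enough to work over
one representable object $E$ of the base at a time, and to look at the
projections $E\times X\to E$.

\section{Relative sites, flat functors}\label{sec:prelim}

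This section contains the definitions needed to state the theorem, and the two
classical results that we quote. These are Diaconescu's theorem over $\Set$
(Theorem~\ref{thm:classical}) and the formula \eqref{eq:comorphism} for the
geometric morphism induced by a comorphism of sites. The earlier proofs rely on
both as well.

\subsection{Morphisms of sites}

Toposes are Grothendieck toposes, and a topos is regarded as a site whose
covering families are the epimorphic ones. The sites on which we take sheaves
are small-generated: they are locally small and have a small dense subcategory.
This includes both size conventions of \cite{BC}, the other one being to enlarge
the universe. We write $y$ for the Yoneda embedding, $a_J$ for sheafification
with respect to $J$, and $l_J=a_Jy$. Families and colimits indexed by a site may
be large. This is harmless, because left adjoints preserve colimits and
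epimorphic families of any size, and an epimorphic family in a topos has a small
epimorphic subfamily.

We phrase the usual definition of a morphism of sites in terms of cones, as in
\cite{shulman}.

\begin{defn}[cf.\ Definition 3.2 of \cite{denseness}]
Let $G$ be a functor from a category $\cC$ to a site, and $\delta$ a diagram in
$\cC$. A cone $\lambda:U\to G\delta$ \emph{factors through $G$} if
$\lambda=G\mu\circ b$ for some cone $\mu:c\to\delta$ and some arrow $b:U\to Gc$.
It \emph{locally factors through $G$} if $\lambda e$ factors through $G$ for
all $e$ in some covering family of $U$.

The functor $G$ is \emph{filtering} if every cone over $G\delta$ locally factors
through $G$ whenever $\delta$ is the empty diagram, a pair of objects, or a pair
of parallel arrows. A \emph{morphism of sites} is a filtering functor between
sites that preserves covering families.
\end{defn}

The following standard fact holds for finite diagrams of every shape.

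\begin{prop}\label{prop:cones}
Let $f:\cF\to\Sh(\cC,J)$ be a geometric morphism and $\delta$ a finite diagram
in $\cC$. Every cone over $f^*l_J\delta$ locally factors through $f^*l_J$. In
particular, the arrows $f^*l_Jc\to1$ form an epimorphic family.
\end{prop}

\begin{proof}
The arrows $yc\to\lim y\delta$ correspond to the cones over $\delta$, and they
form an epimorphic family of presheaves. The left exact left adjoint $f^*a_J$
sends it to an epimorphic family over $\lim f^*l_J\delta$. Pull this family back
along the given cone. The last assertion is the case of the empty diagram.
\end{proof}

\begin{thm}[Diaconescu's theorem over $\Set$; \S\S VII.7--9 of \cite{MM}]
\label{thm:classical}
For a site $(\cC,J)$ and a topos $\cF$, the functor $f\mapsto f^*l_J$ is an
equivalence from the category of geometric morphisms $\cF\to\Sh(\cC,J)$ and
transformations of their inverse images to the category of morphisms of sites
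$(\cC,J)\to\cF$ and natural transformations.
\end{thm}

\begin{remark}
The theorem is stated in \cite{MM} for small sites. The small-generated case
follows from the comparison lemma \cite[III.4.1]{SGA4}. Indeed, fix a small
dense full subcategory $\cC_0$. A morphism of sites $G:\cC\to\cF$ restricts to
one on every small full subcategory $\cC_1\supseteq\cC_0$, since the vertex of a
cone can be covered by objects of $\cC_0$. All the $\cC_1$ present the same
topos. So, by the small case, a transformation between two such functors that is
given on $\cC_0$ extends uniquely to each $\cC_1$, and hence to $\cC$. This
gives full faithfulness, and it extends to $\cC$ the isomorphism
$G\cong f^*l_J$ that the small case provides on $\cC_0$.
\end{remark}

\subsection{Relative sites}

From now on we fix a site $(\cC,J)$ and put $\cE=\Sh(\cC,J)$. Let $\DD$ be a
$\cC$-indexed category, $\cD=\mathcal G(\DD)$ its Grothendieck construction, and
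$p:\cD\to\cC$ the projection. By definition, an arrow $w:d'\to d$ of $\cD$ is
\emph{cartesian} if the square of presheaves
\begin{equation}\label{eq:cartesian}
\begin{tikzcd}[column sep=large]
yd' \ar[r,"yw"] \ar[d,"p"'] & yd \ar[d,"p"]\\
{\cC(p-,pd')} \ar[r,"pw\circ-"'] & {\cC(p-,pd)}
\end{tikzcd}
\end{equation}
is a pullback. The functor $p$ is a fibration: every arrow $u:c\to pd$ equals
$pw$ for some cartesian $w$ with codomain $d$. A sieve on $d$ is covering for
the \emph{Giraud topology} $J_\DD$ if it contains cartesian lifts of a
$J$-covering family of $pd$.

\begin{defn}[Definition 8.2.1 of \cite{CZ}]
The pair $(\cD,K)$ is a \emph{relative site} over $(\cC,J)$ if $K$ is a topology
on $\cD$ that contains $J_\DD$.
\end{defn}

For such a $K$, the functor $p$ lifts covers, that is, it is a comorphism of
sites. It therefore induces a geometric morphism $C_p:\Sh(\cD,K)\to\cE$ with
\begin{equation}\label{eq:comorphism}
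C_p^*\,a_JP\cong a_K(P\circ p^{\mathrm{op}}),
\end{equation}
naturally in the presheaf $P$ (see \cite[III.2]{SGA4} or \cite[\S VII.10]{MM}).
We write $C_p^K$ when the topology needs to be shown, and we identify
$C_p^*l_Jc$ with $a_K\,\cC(p-,c)$. Sheafifying the vertical arrows of
\eqref{eq:cartesian} gives, as in \cite[Proposition 2.5]{fibred}, a natural
transformation
\[
\eta_d:l_Kd\longrightarrow C_p^*\,l_J(pd).
\]

Let $f:\cF\to\cE$ be a geometric morphism. The category $\Geom_\cE([f],[C_p])$
has as objects the pairs $(g,\theta)$ of a geometric morphism
$g:\cF\to\Sh(\cD,K)$ and an isomorphism $\theta:g^*C_p^*\Rightarrow f^*$. Its
arrows $(g,\theta)\to(g',\theta')$ are the transformations
$\alpha:g^*\Rightarrow g'^*$ with $\theta'\circ\alpha C_p^*=\theta$.

\subsection{The canonical relative site}

Put $L=f^*l_J:\cC\to\cF$. The \emph{canonical relative site} of $f$
\cite[\S8.2.2]{CZ} is the comma category
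\[
\cS=(1_\cF\downarrow L),
\]
whose objects are the triples $(U,c,x:U\to Lc)$. We write $\pi:\cS\to\cF$ and
$q:\cS\to\cC$ for the projections. A family is covering for the topology $J_f$
of $\cS$ if its image under $\pi$ is epimorphic. The functor $q$ is a fibration,
and its cartesian arrows are those whose square in $\cF$ is a pullback.

A functor $A:\cD\to\cS$ with $qA=p$ is the same as a pair $(B,s)$, where
$B=\pi A:\cD\to\cF$ and $s:B\Rightarrow Lp$. A natural transformation over $\cC$
from $(B,s)$ to $(B',s')$ is a transformation $\beta:B\Rightarrow B'$ with
$s'\beta=s$. The functor $A$ is a \emph{morphism of fibrations} if the square
\begin{equation}\label{eq:s}
\begin{tikzcd}[column sep=large]
Bd' \ar[r,"Bw"] \ar[d,"s_{d'}"'] & Bd \ar[d,"s_d"]\\
Lpd' \ar[r,"Lpw"'] & Lpd
\end{tikzcd}
\end{equation}
is a pullback for every cartesian $w$.

\begin{defn}[cf.\ \S3.2.2 of \cite{BC}]
We denote by $\Flat^K_\cE(\cD,\cS)$ the category of morphisms of fibrations
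$\cD\to\cS$ that are morphisms of sites $(\cD,K)\to(\cS,J_f)$, with the natural
transformations over $\cC$ as arrows. For $K=J_\DD$ we write
$\Flat_\cE(\cD,\cS)$ and call the objects \emph{flat relative to $\cE$}. The
flat functors that lie in $\Flat^K_\cE(\cD,\cS)$ are called
\emph{$K$-continuous}.
\end{defn}

\begin{remark}
Asking only for an isomorphism $\varphi:qA\cong p$ gives an equivalent category.
If $Ad=(Bd,c_d,x_d)$, then the arrows $(1,\varphi_d)$ form an isomorphism over
$\cC$ from $A$ to the functor $d\mapsto(Bd,pd,L\varphi_d\circ x_d)$.
\end{remark}

\section{Relative Diaconescu's theorem}\label{sec:main}

We fix a relative site $(\cD,K)$ and a geometric morphism $f:\cF\to\cE$, and
carry out the three steps announced in the introduction.

\subsection{Morphisms of sites into the canonical relative site}

The first step can be deduced from the theory of dense morphisms of sites (see
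\cite[\S2]{products}). Here is a direct proof.

\begin{prop}\label{prop:sites}
A functor $A:(\cD,K)\to(\cS,J_f)$ is a morphism of sites if and only if
$B=\pi A:(\cD,K)\to\cF$ is.
\end{prop}

\begin{proof}
By the definition of $J_f$, the functor $A$ preserves covers if and only if $B$
does. For the filtering conditions we use the following fact.
\begin{itemize}
\item[$(*)$] If $\Delta$ is a finite diagram in $\cS$ and $\nu:U\to\pi\Delta$ is
a cone, there is an epimorphic family of arrows $v:V\to U$ such that each
$\nu v$ is the image under $\pi$ of a cone over $\Delta$.
\end{itemize}
To see this, compose $\nu$ with the structure arrows $\pi\Delta\to Lq\Delta$. By
Proposition~\ref{prop:cones}, on each member $v:V\to U$ of an epimorphic family
the composite has the form $L\rho\circ x$, for a cone $\rho:c\to q\Delta$ and an
arrow $x:V\to Lc$. Then $(\nu v,\rho)$ is a cone over $\Delta$ with vertex
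$(V,c,x)$.

Let $\delta$ be a diagram in $\cD$ of one of the three basic shapes. Suppose
that $A$ is filtering. By $(*)$, a cone over $B\delta$ is locally the image of a
cone over $A\delta$, and the latter locally factors through $A$. Applying $\pi$
shows that the original cone locally factors through $B$.

Suppose that $B$ is filtering, and let $\lambda:Z\to A\delta$ be a cone. There
is an epimorphic family of arrows $e:U\to\pi Z$, each with a cone
$\mu:d\to\delta$ and an arrow $b:U\to Bd$ such that
$\pi\lambda\circ e=B\mu\circ b$. Let $\Delta$ be the finite diagram formed by
$A\delta$ and the two cones $\lambda$ and $A\mu$. The pair $(e,b)$ defines a
cone over $\pi\Delta$. By $(*)$, it is locally the image of a cone over
$\Delta$, that is, of a pair $e':Z'\to Z$, $b':Z'\to Ad$ with
$\lambda e'=A\mu\circ b'$. The arrows $\pi e'$ obtained from all the $e$ form an
epimorphic family, so the arrows $e'$ cover $Z$.
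\end{proof}

\subsection{Transformations over the base}

The second step is a form of the classification of lax triangles in
\cite[\S4.2]{CZ}.

\begin{prop}\label{prop:yoneda}
Let $g:\cF\to\Sh(\cD,K)$ be a geometric morphism and $B=g^*l_K$. The formula
\begin{equation}\label{eq:mate}
s_d=\theta_{l_J(pd)}\circ g^*\eta_d
\end{equation}
defines a bijection between the natural transformations
$\theta:g^*C_p^*\Rightarrow f^*$ and the natural transformations
$s:B\Rightarrow Lp$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:classical}, giving $\theta$ amounts to giving its
restriction along $l_J$, a family of arrows $g^*a_K\,\cC(p-,c)\to Lc$ natural in
$c$. The right adjoint of $g^*a_K$ is $U\mapsto\cF(B-,U)$, so these arrows
transpose to maps
\[
\cC(pd,c)\longrightarrow\cF(Bd,Lc)
\]
natural in $d$ and $c$. By the Yoneda lemma, such families of maps are exactly
those of the form $u\mapsto Lu\circ s_d$, for a unique natural transformation
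$s:B\Rightarrow Lp$. Evaluating at $u=1_{pd}$ gives \eqref{eq:mate}.
\end{proof}

\subsection{Invertibility through products}

We come to the main step.

\begin{prop}\label{prop:key}
Let $\theta$ and $s$ correspond as in Proposition~\ref{prop:yoneda}. Then
$\theta$ is invertible if and only if $(B,s)$ is a morphism of fibrations.
\end{prop}

\begin{proof}
Write $h^*=g^*C_p^*$. Fix an object $d$ of $\cD$ and put $E=l_J(pd)$. The object
$Bd$ lies over $h^*E$ through $g^*\eta_d$, and over $f^*E$ through
$s_d=\theta_E\circ g^*\eta_d$. Hence $\theta$ induces arrows
\[
\kappa_Y:\ Bd\times_{h^*E}h^*Y\longrightarrow Bd\times_{f^*E}f^*Y,
\]
natural in the object $Y\to E$ of $\cE/E$. We compute them in two cases.
\begin{enumerate}[(a)]
\item Let $Y\to E$ be $l_J(pw)$, with $w:d'\to d$ cartesian. The functor
$g^*a_K$ preserves the pullback \eqref{eq:cartesian}. This identifies the domain
of $\kappa_Y$ with $Bd'$, and $\kappa_Y$ with $(Bw,s_{d'})$. So $\kappa_Y$ is
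invertible if and only if \eqref{eq:s} is a pullback.
\item Let $Y\to E$ be a projection $E\times X\to E$. Since $h^*$ and $f^*$
preserve products, $\kappa_Y$ is
\[
1_{Bd}\times\theta_X:\ Bd\times h^*X\longrightarrow Bd\times f^*X.
\]
\end{enumerate}

If $\theta$ is invertible then so is every $\kappa_Y$, and (a) shows that
$(B,s)$ is a morphism of fibrations.

Conversely, let $(B,s)$ be a morphism of fibrations. Every $u:c\to pd$ has a
cartesian lift, so by (a) the transformation $\kappa$ is invertible at every
$l_J(u)$. Any object $Y\to E$ of $\cE/E$ is a colimit of objects $l_J(u)$,
because it is the sheafification of $Y\times_Ey(pd)\to y(pd)$, and a presheaf
over $y(pd)$ is a colimit of objects $y(u)$. The domain and codomain of
$\kappa_Y$ preserve colimits in $Y$, since inverse images and pullback functors
in a topos are left adjoints. Thus every $\kappa_Y$ is invertible.

By (b), the arrow $1_{Bd}\times\theta_X$ is invertible for all $d$ and $X$. The
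arrows $Bd\to1$ form an epimorphic family by Proposition~\ref{prop:cones}, and
pullback along an epimorphic family reflects isomorphisms. So $\theta_X$ is
invertible.
\end{proof}

\subsection{The equivalence}

\begin{thm}[Theorem 3.15 of \cite{BC}]\label{thm:main}
Let $f:\cF\to\cE=\Sh(\cC,J)$ be a geometric morphism, $\DD$ a $\cC$-indexed
category, and $K$ a topology on $\mathcal G(\DD)$ containing $J_\DD$. Sending
$(g,\theta)$ to $(g^*l_K,s)$, with $s$ given by \eqref{eq:mate}, and $\alpha$ to
$\alpha l_K$ defines an equivalence
\[
\Geom_\cE([f],[C_p^K])\ \simeq\
\Flat^K_\cE\bigl(\mathcal G(\DD),(1_\cF\downarrow f^*l_J)\bigr).
\]
For $K=J_\DD$ the right-hand side is the category of all functors that are flat
relative to $\cE$. The equivalence for a general $K$ is the restriction of the
one for $J_\DD$ to the $K$-continuous functors.
\end{thm}

\begin{proof}
The pair $(g^*l_K,s)$ is a morphism of sites by Theorem~\ref{thm:classical} and
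Proposition~\ref{prop:sites}, and a morphism of fibrations by
Proposition~\ref{prop:key}.

Let $(g,\theta)$ and $(g',\theta')$ be two objects. By
Theorem~\ref{thm:classical}, $\alpha\mapsto\alpha l_K$ is a bijection from the
transformations $g^*\Rightarrow g'^*$ to the transformations
$g^*l_K\Rightarrow g'^*l_K$. By the naturality of $\alpha$ at the arrows
$\eta_d$, the bijection of Proposition~\ref{prop:yoneda} sends
$\theta'\circ\alpha C_p^*$ to $s'\circ\alpha l_K$. Therefore
\[
\theta'\circ\alpha C_p^*=\theta\quad\Longleftrightarrow\quad
s'\circ\alpha l_K=s,
\]
and our functor is well defined and fully faithful.

Let $(B,s)$ be flat and $K$-continuous. By Proposition~\ref{prop:sites} and
Theorem~\ref{thm:classical}, after replacing $(B,s)$ by an isomorphic pair we
have $B=g^*l_K$ for some $g$. By Proposition~\ref{prop:yoneda}, $s$ comes from a
transformation $\theta$, which is invertible by Proposition~\ref{prop:key}. So
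the functor is essentially surjective.

Finally, the inclusion $j:\Sh(\cD,K)\to\Sh(\cD,J_\DD)$ satisfies
$j^*a_{J_\DD}\cong a_K$, so it is a morphism over $\cE$ by
\eqref{eq:comorphism}. Our construction uses $g$ only through
$g^*a_K\cong(jg)^*a_{J_\DD}$. It therefore gives canonically isomorphic pairs
for $g$ and $jg$, which is the last assertion.
\end{proof}

\subsection{Relative filteredness and change of base}

The proof of the theorem is complete. We end by recovering, with the same
elementary means, the statements that accompany it in the literature.

The first is the description of flatness as relative filteredness. A functor
$A:\cD\to\cS$ over $\cC$ induces functors
$A_c:(p\downarrow c)\to(q\downarrow c)$, given by $A_c(d,u)=(Ad,u)$. A family in
$(q\downarrow c)$ is covering if its image in $\cS$ is. As in the proof of
\cite[Proposition 3.12]{BC}, we factor arrows into a vertical and a cartesian
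part.

\begin{prop}\label{prop:filtered}
A morphism of fibrations $A=(B,s):\cD\to\cS$ is flat relative to $\cE$ if and
only if every $A_c$ is filtering.
\end{prop}

\begin{proof}
The functor $B$ sends the cartesian lifts of a $J$-covering family
$(u_k:c_k\to pd)$ to the pullback along $s_d$ of the epimorphic family $(Lu_k)$.
So $A$ preserves $J_\DD$-covers, and it is flat exactly when it is filtering.

Suppose that $A$ is filtering, and let $\lambda$ be a cone over $A_c\delta$ with
vertex $(Z,\chi:qZ\to c)$. For each $e:Z'\to Z$ in some covering family we have
$\lambda e=A\mu\circ b$ in $\cS$, with $b:Z'\to Ad$. Since $A$ preserves
cartesian arrows, we may replace $d$ by the domain of a cartesian lift of $qb$,
and so assume that $b$ is vertical. Then $pd=qZ'$. If we equip both $d$ and $Z'$
with the arrow $\chi\circ qe$, the factorization becomes one through $A_c$.

Conversely, suppose that every $A_c$ is filtering. Let $\lambda:Z\to A\delta$ be
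a cone and $c=qZ$. Cartesian lifts $w_i:\delta'_i\to\delta_i$ of the arrows
$q\lambda_i$ define a diagram $\delta'$ of the same shape in the fibre over $c$.
The $Aw_i$ are cartesian, so $\lambda=Aw\circ\lambda'$ for a cone
$\lambda':Z\to A\delta'$ of vertical arrows. Equipping all these objects with
$1_c$ makes $\lambda'$ a cone over $A_c\delta'$. It locally factors through
$A_c$, and hence $\lambda$ locally factors through $A$.
\end{proof}

Relative local filteredness in the sense of \cite[Proposition 3.11]{BC} consists
of the first two filtering conditions for all the $A_c$, together with the
condition on parallel arrows for $A$. The latter implies the same condition for
each $A_c$, since the vertex of a cone over a parallel pair inherits an arrow to
$c$. By Proposition~\ref{prop:filtered}, these conditions on a morphism of
fibrations are therefore also equivalent to flatness.

The second statement contains \cite[Proposition 3.12]{BC}, and is its version
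with change of base from \cite[\S2.3]{wrigley}. Recall that a morphism of sites
$H:(\cD,K)\to(\cD',K')$ induces a geometric morphism $\Sh(H)$ with
$\Sh(H)^*l_K\cong l_{K'}H$.

\begin{cor}
Let $p:(\cD,K)\to(\cC,J)$ and $p':(\cD',K')\to(\cC',J')$ be relative sites. Let
$H:(\cD,K)\to(\cD',K')$ and $G:(\cC,J)\to(\cC',J')$ be morphisms of sites such
that $p'H\cong Gp$ and $H$ preserves cartesian arrows. Then
$C_p\circ\Sh(H)\cong\Sh(G)\circ C_{p'}$.
\end{cor}

\begin{proof}
Take $g=\Sh(H)$ and $f=\Sh(G)\circ C_{p'}$, so that $B\cong l_{K'}H$ and
$Lp\cong C_{p'}^*l_{J'}p'H$. Let $s_d=\eta'_{Hd}$, where $\eta'$ is the
transformation attached to $p'$. For $w$ cartesian, \eqref{eq:s} is the
sheafification of the pullback \eqref{eq:cartesian} for $Hw$. Now apply
Propositions~\ref{prop:yoneda} and~\ref{prop:key}.
\end{proof}

\begin{remark}
The proof also applies when lifts exist only up to a covering, as for the local
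fibrations of \cite{local}. Let $p:(\cD,K)\to(\cC,J)$ be any comorphism of
sites. Let $W$ be a class of arrows of $\cD$ that are locally cartesian in the
sense of \cite{local}, which means that $a_K$ sends \eqref{eq:cartesian} to a
pullback. Suppose that every $u:c\to pd$ admits a $J$-covering family
$(v_k:pd_k\to c)$ such that $uv_k=pw_k$ with $w_k:d_k\to d$ in $W$. Then the
objects $l_J(pw)$, for $w\in W$ with codomain $d$, generate the topos
$\cE/l_J(pd)$, so every object of it is a colimit of them. This is all that the
proof of Proposition~\ref{prop:key} requires of the lifts. Hence
$\Geom_\cE([f],[C_p])$ is equivalent to the category of morphisms of sites
$(\cD,K)\to(\cS,J_f)$ over $\cC$ that send $W$ to cartesian arrows; compare
\cite[\S4.3]{local}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{SGA4}
M.~Artin, A.~Grothendieck, and J.-L. Verdier.
\newblock \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas
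(SGA~4), Tome~1}.
\newblock Lecture Notes in Mathematics 269. Springer, 1972.

\bibitem{BC}
L.~Bartoli and O.~Caramello.
\newblock On morphisms of relative toposes.
\newblock arXiv:2310.20691, 2023.

\bibitem{local}
L.~Bartoli and O.~Caramello.
\newblock Local fibrations and morphisms of relative toposes.
\newblock arXiv:2507.14379, 2025.

\bibitem{products}
L.~Bartoli and O.~Caramello.
\newblock On fibred products of toposes.
\newblock arXiv:2509.07719, 2025.

\bibitem{denseness}
O.~Caramello.
\newblock Denseness conditions, morphisms and equivalences of toposes.
\newblock arXiv:1906.08737, 2019.

\bibitem{fibred}
O.~Caramello.
\newblock Fibred sites and existential toposes.
\newblock arXiv:2212.11693, 2022.

\bibitem{CZ}
O.~Caramello and R.~Zanfa.
\newblock Relative topos theory via stacks.
\newblock arXiv:2107.04417, 2021.

\bibitem{diaconescu}
R.~Diaconescu.
\newblock Change of base for toposes with generators.
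\newblock \emph{J. Pure Appl. Algebra}, 6:191--218, 1975.

\bibitem{giraud}
J.~Giraud.
\newblock Classifying topos.
\newblock In \emph{Toposes, Algebraic Geometry and Logic}, Lecture Notes in
Mathematics 274, pages 43--56. Springer, 1972.

\bibitem{MM}
S.~Mac~Lane and I.~Moerdijk.
\newblock \emph{Sheaves in Geometry and Logic}.
\newblock Springer, 1992.

\bibitem{shulman}
M.~Shulman.
\newblock Exact completions and small sheaves.
\newblock \emph{Theory Appl. Categ.}, 27:97--173, 2012.

\bibitem{tomasic}
I.~Toma\v{s}i\'c.
\newblock A topos-theoretic view of difference algebra.
\newblock arXiv:2001.09075, 2020.

\bibitem{wrigley}
J.~L. Wrigley.
\newblock Some properties of internal locale morphisms externalised.
\newblock arXiv:2301.00961, 2023.

\end{thebibliography}

\end{document}
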